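\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newcommand{\con}{^\smallfrown}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\sg}{\mathsf{s}}
\newcommand{\UU}{\mathcal{U}}

\begin{document}
\title{Ramsey numbers of ordinals between $\omega^\omega$ and $\omega^{\omega\cdot2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Ramsey number $r(\omega^{\omega+n},m)$ equals $\omega^{\omega+f}$ for a finite $f$, so the Erd\H{o}s--Milner bound is far from sharp in this range. For triangles we compute $f$ when $n=1$ and when $n\geq4$.
\end{abstract}

\maketitle

\section{Introduction}

For ordinals $\beta,\gamma$ and an integer $m\geq2$, the relation $\beta\to(\gamma,m)^2$ says that every graph on $\beta$ has an independent set of order type $\gamma$ or a complete subgraph on $m$ vertices. The least such $\beta$ is the Ramsey number $r(\gamma,m)$. The following theorem is due to C. C. Chang \cite{Ch} for $m=3$ and to E. C. Milner in general. A short proof was found by J. A. Larson \cite{La}.

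\begin{thm}[Chang--Milner]\label{CM}
For every integer $m\geq2$ we have $r(\omega^\omega,m)=\omega^\omega$.
\end{thm}

The next powers of $\omega$ behave differently. F. Galvin and J. A. Larson \cite{GL} proved that $r(\omega^\alpha,3)>\omega^\alpha$ for every additively decomposable countable $\alpha\geq3$. This leaves the problem of finding these Ramsey numbers. The general upper bound is the following result of P. Erd\H{o}s and E. C. Milner \cite{EM}.

\begin{thm}[Erd\H{o}s--Milner]\label{EM}
For every countable ordinal $\nu$ and every positive integer $h$ we have $\omega^{1+\nu\cdot h}\to(\omega^{1+\nu},2^h)^2$.
\end{thm}

E. Nosal \cite{No} showed that this bound is exact for finite $\nu\geq4$; see \cite{HL} for a survey. We treat the first infinite exponents not covered by Theorem \ref{CM}, namely $\omega+n$. Here Theorem \ref{EM} gives
\[r(\omega^{\omega+n},m)\leq\omega^{\omega\cdot\lceil\log_2m\rceil+n},\]
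and we are not aware of a better bound in the literature. It turns out that a single $\omega$ in the exponent suffices for all $m$.

\begin{thm}\label{main}
For all integers $n\geq1$ and $m\geq2$ there is an integer $f(n,m)$ such that
\[r(\omega^{\omega+n},m)=\omega^{\omega+f(n,m)}\qquad\text{and}\qquad n(m-1)\leq f(n,m)\leq 2nm^2.\]
\end{thm}

In particular, we have the following.

\begin{cor}
If $\gamma<\omega^{\omega\cdot2}$, then $r(\gamma,m)<\omega^{\omega\cdot2}$ for every $m$.
\end{cor}

For triangles we obtain the exact value, with two exceptions.

\begin{thm}\label{triangles}
We have $r(\omega^{\omega+1},3)=\omega^{\omega+2}$, and
\[r(\omega^{\omega+n},3)=\omega^{\omega+3n}\qquad\text{for every }n\geq4.\]
For $n=2,3$ we have $2n\leq f(n,3)\leq3n$.
\end{thm}

The positive relations use the fact that $\omega^{\omega+n}$ is the type of a sum, indexed by $\omega^{n+1}$, of finite powers of $\omega$. So every window of $n+1$ consecutive coordinates offers a candidate for an independent set. If all the candidates fail, then each window supplies a form of edge, and we assemble a complete graph from edges belonging to different windows. Describing a pair by the way two sequences interlace, with the places of the cuts coded by auxiliary integers, is the method of Larson \cite{La}. Letting the number of cuts depend on earlier choices is an idea from the game of R. Schipperus \cite{Sc}. The graphs in the negative relations are elaborations of E. Specker's triangle-free graph on $\omega^3$ \cite{Sp}.

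Sections \ref{notation} and \ref{background} contain notation and background. Forms are defined in Section \ref{forms}. They are used to find independent sets in Section \ref{independent} and complete subgraphs in Section \ref{cliques}. Section \ref{negative} contains the negative relations, and Section \ref{proofs} the proofs of Theorems \ref{main} and \ref{triangles}.

\section{Basic notation}\label{notation}

All sequences of numbers below are strictly increasing sequences of positive integers. For $N\geq1$, let $V_N$ be the set of all sequences
\[x=(t_1,\dots,t_N,w_1,\dots,w_{t_N}),\]
ordered lexicographically. Thus $t_N$ is the number of entries that follow it. We call the elements of $V_N$ \emph{vertices}. We write $t_i(x)$ for $t_i$ and $e(x)$ for the last entry of $x$. For $2\leq j\leq N$, the $j$-th \emph{gap} of $x$ is the open interval
\[G_j(x)=\big(t_{j-1}(x),t_j(x)\big).\]
The \emph{fibre} over $(t_1,\dots,t_N)$ is the set of vertices that begin with this tuple. It has order type $\omega^{t_N}$. Summing over $t_N$ and then over the other coordinates, we see that
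\[V_N\text{ has order type }\omega^{\omega+N-1}.\]

\section{Background material}\label{background}

\subsection{Powers of $\omega$}
Recall that if a set of order type $\omega^\alpha$ is split into finitely many parts, then one part has order type $\omega^\alpha$.

\begin{fact}\label{power}
If $\omega^\delta\not\to(\omega^\alpha,m)^2$, then $r(\omega^\alpha,m)\geq\omega^{\delta+1}$.
\end{fact}

Indeed, the disjoint union of $k$ copies of a counterexample on $\omega^\delta$ is a counterexample on $\omega^\delta\cdot k$.

\subsection{Limits along an ultrafilter}
Fix a nonprincipal ultrafilter $\UU$ on the positive integers. Let $\mathcal R$ be a set of finite sequences such that every infinite sequence has exactly one initial segment in $\mathcal R$. The tree of initial segments of members of $\mathcal R$ is well founded. Hence every function $v:\mathcal R\to\{0,1\}$ extends to this tree by the recursion
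\[v(\sigma)=\lim_{k\to\UU}v(\sigma\con k).\]
We always extend such functions in this way. The extension commutes with the maximum of finitely many functions.

For a proper initial segment $\sigma$ of a member of $\mathcal R$, we call $k$ \emph{faithful} for $(v,\sigma)$ if $v(\sigma\con k)=v(\sigma)$. The faithful numbers form a set in $\UU$. So, given finitely many pairs $(v,\sigma)$, there are arbitrarily large numbers faithful for all of them.

\section{Forms}\label{forms}

In Sections \ref{forms}--\ref{cliques} we fix $n\geq1$, $N>n$ and a graph $\mathcal G$ on $V_N$.

\subsection{Moves}
We shall write vertices in several \emph{moves}, always choosing a new number above all earlier ones. Suppose that some entries $t_1,\dots,t_i$, where $i<N$, have been written. To complete the vertex in $k+1$ moves we proceed as follows. The first move, called the \emph{opening}, writes
\[t_{i+1},\dots,t_{N-1},\quad l_1,\dots,l_k,\quad t_N,\quad w_1,\dots,w_{l_1}.\]
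The numbers $l_1,\dots,l_k$ are the \emph{marks}; they are not entries of the vertex. We set $l_{k+1}=t_N$. For $1\leq j\leq k$, move $j+1$ writes $w_{l_j+1},\dots,w_{l_{j+1}}$. Discarding the mark $l_j$ amounts to merging moves $j$ and $j+1$.

\subsection{Preludes and runs}
A \emph{window} is a pair $(a,b)$ with $1\leq a$ and $b=a+n\leq N$.

\begin{defn}
A prelude for the window $(a,b)$ is a pair $\pi=(\rho,P)$, where $a-1\leq\rho\leq b-1$ and $P$ is a word in the letters $\hh,\hh',\sg$ satisfying the following.
\begin{enumerate}
\item[(i)] Each of $\hh$ and $\hh'$ occurs exactly $b-1-\rho$ times.
\item[(ii)] The letter $\sg$ occurs, and every $\hh$ precedes the first $\sg$.
\item[(iii)] No two occurrences of $\sg$ are adjacent.
\end{enumerate}
A form is a pair $(\pi,c)$, where $\pi$ is a prelude and $c\geq0$ is an integer, called the count. The word of this form is $P\sg'$ followed by the alternating word $\sg\sg'\sg\cdots$ of length $c$.
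\end{defn}

Each window has only finitely many preludes. A form is an instruction for writing two vertices $y$ and $x$. First we write their common entries $t_1,\dots,t_\rho$, and then we follow the word. The letter $\hh$ writes the next of the entries $t_{\rho+1}(y),\dots,t_{b-1}(y)$, and $\hh'$ does the same for $x$. The letter $\sg$ is a move of $y$, and $\sg'$ is a move of $x$. Each vertex receives the number of marks required by its number of moves.

The sequence of all numbers so written, marks included, is a \emph{run} of $(\pi,c)$. Every infinite sequence has exactly one initial segment that is a run of $(\pi,c)$. The part of a run before the opening of $y$ is its \emph{stem}. The length of the stem does not depend on $c$.

For a run $\sigma$ we set $v_{\pi,c}(\sigma)=1$ if its two vertices are adjacent in $\mathcal G$, and $v_{\pi,c}(\sigma)=0$ otherwise. We extend $v_{\pi,c}$ to initial segments of runs. For a nonempty set $\Gamma\subseteq\omega$ and a stem $u$ we put
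\[v_{\pi,\Gamma}(u)=\max_{c\in\Gamma}v_{\pi,c}(u),\]
and we extend $v_{\pi,\Gamma}$ to initial segments of stems. We call $\pi$ \emph{$\Gamma$-active} if $v_{\pi,\Gamma}(\emptyset)=1$, and \emph{active} if it is $\omega$-active. Since the extension commutes with finite maxima, we have the following.

\begin{fact}\label{class}
If $\pi$ is active and $\omega$ is partitioned into finitely many classes, then $\pi$ is $\Gamma$-active for one of the classes $\Gamma$.
\end{fact}

\subsection{The trace of a pair}
Suppose that $y$ and $x$ are written in the course of a longer construction, possibly with more moves than a form prescribes. The \emph{trace} of the pair consists of their entries and of some of their marks. A mark of one vertex is kept precisely when an entry of the other is written between the two moves that the mark separates. Accordingly, we merge moves of one vertex that are not separated by an entry of the other. Entries $t_i$ with $i\geq b$ count as part of the opening, provided that no entry of the other vertex intervenes.

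Suppose that after this merging the pair has been written in the order prescribed by $(\pi,c)$. Then its trace is a run of $(\pi,c)$, and the vertices of this run are $y$ and $x$.

\section{Independent sets}\label{independent}

\begin{lem}\label{indep}
Assume that $\mathcal G$ has no complete subgraph on $m$ vertices, and that some window has no active prelude. Then $\mathcal G$ has an independent set of order type $\omega^{\omega+n}$.
\end{lem}

\begin{proof}
Let $(a,b)$ be the window. Consider the tree of nonempty initial segments of the tuples
\[(\mathbf j,k,i_1,\dots,i_k),\qquad \mathbf j=(j_1,\dots,j_n),\]
of arbitrary positive integers. Enumerate its nodes in order type $\omega$, so that each node comes after its parent and after its smaller siblings. We first write $t_1,\dots,t_{a-1}$, and then treat the nodes in turn.
\begin{enumerate}
\item[(a)] At a node of length $p\leq n$ we write one number, which serves as $t_{a-1+p}$.
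\item[(b)] At a node $(\mathbf j,k)$ we make an opening with $k$ marks.
\item[(c)] At a longer node we make the next move of the vertex written along its branch.
\end{enumerate}
Each maximal node determines a vertex, and this correspondence preserves the lexicographic order. The set $X(\mathbf j,k)$ of vertices arising from extensions of $(\mathbf j,k)$ has order type $\omega^k$.

We choose the numbers as follows. At any moment, let $k^*$ be the largest $k$ such that the treatment of some node $(\mathbf j,k)$ has begun, and let $k^*=0$ if there is none. The next number is taken faithful for all pairs $(v_{\pi,\omega},\sigma)$ and $(v_{\pi,c},\sigma)$ for which this makes sense. Here $\pi$ is a prelude for $(a,b)$, $c\leq2k^*$, and $\sigma$ is any sequence of numbers already written. These are finitely many requirements.

Let $y\in X(\mathbf j,k)$ and $x\in X(\mathbf j',k')$, where $(\mathbf j,k)$ was treated before $(\mathbf j',k')$. The two branches share at most $n$ nodes. So the trace of the pair is a run of a form $(\pi,c)$. At most $k$ moves of $y$ follow the opening of $x$, and hence $c\leq2k$.

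Let $u$ be the stem of this run. Since $\pi$ is not active and the choices were faithful, we have $v_{\pi,\omega}(u)=0$. Thus $v_{\pi,c}(u)=0$. From the opening of $y$ onwards we have $k^*\geq k$, so all later choices preserve the value of $v_{\pi,c}$. Therefore $y$ and $x$ are not adjacent.

It remains to deal with pairs inside a single set $X(\mathbf j,k)$. By Theorem \ref{EM}, for every finite $d$ we have $\omega^k\to(\omega^d,m)^2$ for all large $k$. So we may choose independent sets $X'(\mathbf j,k)\subseteq X(\mathbf j,k)$ whose order types, for each fixed $\mathbf j$, are unbounded below $\omega^\omega$. Their union over $k$ has order type $\omega^\omega$. Their union over $\mathbf j$ and $k$ is independent and has order type $\omega^\omega\cdot\omega^n$.
\end{proof}

\section{Complete subgraphs}\label{cliques}

We shall write vertices $z_1,\dots,z_m$, opening them in this order. The moves that remain after the last opening will be listed by a word in the letters $1,\dots,m$.

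\subsection{Words with prescribed alternations}
Let $\mathbf c=(c_{pq})_{1\leq p<q\leq m}$ be an array of non-negative integers. A word $\Omega$ \emph{realizes} $\mathbf c$ if the following holds for all $p<q$. After we delete all letters other than $p$ and $q$, and then all initial occurrences of $q$, exactly $c_{pq}$ maximal constant blocks remain.

The \emph{itinerary} of $q$ in $\Omega$ consists of the number of its occurrences, the set of letters smaller than $q$ that precede its first occurrence (if there is one), and the list of the sets of letters lying between its consecutive occurrences.

\begin{lem}\label{words}
Consider one of the following families of arrays.
\begin{enumerate}
\item[(i)] A single array, all of whose entries are equal.
\item[(ii)] The arrays with $c_{pq}=c_p\geq2m$ for all $p<q$.
\item[(iii)] For $m=3$, the arrays with $c_{12}=c_{13}\leq1$.
\item[(iv)] For $m=3$, the arrays with all entries at least $2$ and $c_{12}\equiv c_{13}\pmod 2$.
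\end{enumerate}
Then each array of the family can be assigned a word realizing it, so that the itinerary of every $q$ depends only on the entries $c_{pp'}$ with $p\leq q$. In case (iv) the word begins with $1$.
\end{lem}

\begin{proof}
Below, $\varepsilon$ and $\varepsilon_p$ belong to $\{0,1\}$.

(i) If the common value is $2d+\varepsilon$, take $(1\,2\cdots m)^d\,\big((m-1)\cdots2\,1\big)^\varepsilon$.

(ii) Write $c_p=2d_p+\varepsilon_p$. Put $g_{pq}=d_p-p$ for $p<q<m$, and $g_{pm}=d_p-p+1$. These numbers are positive. Let
\[\Omega_p=\prod_{q=p+1}^m(p\,q)^{g_{pq}}\qquad\text{and}\qquad\Omega=\Omega_1\cdots\Omega_{m-1}\Omega^*,\]
where $\Omega^*$ lists the letters $p<m$ with $\varepsilon_p=1$ in decreasing order.

Fix $p<q$. Each $\Omega_{p'}$ with $p'<p$ contributes a block of $p$ followed by a block of $q$. The word $\Omega_p$ contributes $g_{pq}$ such pairs of blocks. If $q<m$, there is one more pair: $p$ occurs again at the end of $\Omega_p$, and $q$ occurs in $\Omega_{p+1}$. This gives $2d_p$ blocks, and $\Omega^*$ adds $\varepsilon_p$ more. So $\Omega$ realizes the array.

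A letter $q<m$ occurs only in $\Omega_1\cdots\Omega_q$ and possibly once in $\Omega^*$. In the latter case, the letters between its last two occurrences are exactly those larger than $q$. Hence its itinerary depends only on $c_1,\dots,c_q$.

(iii) Take the alternating word $232\cdots$ of length $c_{23}$, followed by $1^{c_{12}}$.

(iv) Write $c_{12}=2d+\varepsilon$ and $c_{13}=2d'+\varepsilon$. Take
\[(13)^{d'-1}(12)^{d}\,A\,1^\varepsilon,\]
where $A$ is the alternating word $323\cdots$ of length $c_{23}-1\geq1$. The pairs $12$, $13$ and $23$ give $2d+\varepsilon$, $2d'+\varepsilon$ and $c_{23}$ blocks respectively.

In (iii) and (iv) the itinerary of $1$ does not depend on $c_{23}$, and there is nothing to check for $2$ and $3$.
\end{proof}

\subsection{Combining different windows}

\begin{lem}\label{chain}
For $1\leq p<m$, let $\pi_p=(\rho_p,P_p)$ be a $\Gamma_p$-active prelude for a window $(a_p,b_p)$, and assume that $b_p\leq a_{p+1}$ for $p<m-1$. Suppose that all arrays with $c_{pq}=c_p\in\Gamma_p$ belong to one of the families in Lemma \ref{words}. Then $\mathcal G$ has a complete subgraph on $m$ vertices.
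\end{lem}

\begin{proof}
We write $z_1,\dots,z_m$ so that, for $p<q$, the trace of $(z_p,z_q)$ is a run of a form $(\pi_p,c_p)$ with $c_p\in\Gamma_p$. We first describe the order of writing, and then the choice of the counts and of the numbers.

There are stages $p=1,\dots,m-1$. At the beginning of stage $p$, the vertices $z_p,\dots,z_m$ have a common initial segment, the \emph{trunk}, and nothing else of them has been written. The trunk is empty if $p=1$, and has length $b_{p-1}-1\leq a_p-1$ otherwise. We extend it to length $\rho_p$ and then follow the word $P_p$. The letters $\hh$ and $\sg$ refer to $z_p$ alone. Each letter $\hh'$ adds an entry to the trunk, which from now on belongs only to $z_{p+1},\dots,z_m$. At the end of the stage the trunk has length $b_p-1$.

After the last stage we open $z_m$. Finally we follow the word $\Omega$ that Lemma \ref{words} assigns to the array $c_{pq}=c_p$, making one move of $z_q$ for each occurrence of $q$.

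Fix $p<q$. Up to the end of stage $p$, the pair $(z_p,z_q)$ is written according to $\pi_p$. After that, $z_p$ receives no entry until its first occurrence in $\Omega$. Hence everything that $z_q$ receives in the meantime, starting with $t_{b_p}(z_q)$, merges into the opening $\sg'$. Since $\Omega$ realizes the array, exactly $c_p$ alternating moves follow. So the trace is a run of $(\pi_p,c_p)$. Its stem $u_p$ does not depend on $q$, and it is complete just before the opening of $z_p$.

While the stem $u_p$ is being written, we choose its numbers faithfully for $v_{\pi_p,\Gamma_p}$. Then $v_{\pi_p,\Gamma_p}(u_p)=1$, and we fix $c_p\in\Gamma_p$ with $v_{\pi_p,c_p}(u_p)=1$. Every later number in the trace of $(z_p,z_q)$ is chosen faithfully for $v_{\pi_p,c_p}$ and the part of that trace already written. Each number is subject to finitely many requirements.

For this procedure to make sense, we must know at the opening of $z_q$ how many marks it needs and to which traces each mark belongs. This is determined by the preludes and by the itinerary of $q$. Indeed, the last move of $z_q$ in stage $q$ is separated from its moves in $\Omega$ by the openings of all later vertices. By Lemma \ref{words}, the itinerary depends only on the counts $c_p$ with $p\leq q$, and these have already been fixed.

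At the end every trace has value $1$. So the vertices $z_1,\dots,z_m$ are pairwise adjacent.
\end{proof}

\subsection{A triangle from a single window}
The next lemma is needed only for $n=1$.

\begin{lem}\label{single}
Let $n=1$, and let $\Gamma$ be the set of even integers $\geq2$ or the set of odd integers $\geq3$. If the window $(1,2)$ has a $\Gamma$-active prelude, then $\mathcal G$ contains a triangle.
\end{lem}

\begin{proof}
This window has five preludes, listed below. In each case we begin $z_1,z_2,z_3$ in the order shown. The symbol $h_p$ means writing $t_1(z_p)$, and the symbol $p$ means a move of $z_p$.
\[\begin{array}{lll}
\rho=1,& P=\sg: & \text{the common entry }t_1,\text{ then }1\;2\;3,\\
\rho=0,& P=\hh\hh'\sg: & h_1\;h_2\;h_3\;1\;2\;3,\\
\rho=0,& P=\hh'\hh\sg: & h_3\;h_2\;h_1\;1\;2\;3,\\
\rho=0,& P=\hh\sg\hh': & h_1\;1\;h_2\;2\;h_3\;3,\\
\rho=0,& P=\hh\sg\hh'\sg: & h_1\;1\;h_2\;1\;2\;h_3\;2\;1\;3.
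\end{array}\]
We continue with the word $\Omega$ of Lemma \ref{words}(iv), for counts $c_{pq}\in\Gamma$. The trace of each pair $(z_p,z_q)$ with $p<q$ is then a run of $(\pi,c_{pq})$, where $\pi$ is the given prelude. In the last row, $z_1$ makes one move after the opening of $z_2$ and before $\Omega$. In the trace of $(z_1,z_2)$ this move merges with the first letter of $\Omega$, which is $1$.

The stem of $(z_p,z_q)$ is complete before the opening of $z_p$. So $c_{12}$ and $c_{13}$ can be fixed before $z_1$ is opened, and $c_{23}$ before $z_2$ is opened. Choosing the counts and the numbers as in the proof of Lemma \ref{chain}, we obtain a triangle.
\end{proof}

\section{Negative relations}\label{negative}

\subsection{Branching sets}
A nonempty set $Y$ of sequences of length $N$ \emph{branches at} $i$ if, for every member of $Y$, its initial segment of length $i-1$ has infinitely many extensions of length $i$ that are initial segments of members of $Y$.

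\begin{lem}\label{branch}
Let $X\subseteq V_N$ have order type $\omega^{\omega+n}$, where $n\geq1$. Then there are indices $i_0<\dots<i_n$ in $\{1,\dots,N\}$ and a set $Y$ that branches at each of them, such that $X$ meets the fibre over every member of $Y$ in an infinite set.
\end{lem}

\begin{proof}
Let $Y_0$ be the set of tuples whose fibres meet $X$ in an infinite set. The part of $X$ in the other fibres has type at most $\omega^N$. So the part of $X$ over $Y_0$ has type $\omega^{\omega+n}$. A sum of $\omega$ many ordinals below $\omega^\omega$ is at most $\omega^\omega$. Thus, if $Y_0$ had type at most $\omega^n\cdot k$ for some finite $k$, this part would have type at most $\omega^{\omega+n-1}\cdot k$. Hence $Y_0$ has type at least $\omega^{n+1}$.

It now suffices to see that a set of sequences of a fixed finite length, of type at least $\omega^d$, has a subset that branches at $d$ indices. We use induction on the length; the case $d=0$ is trivial. Split the set into sections according to the first entry. If one section has type at least $\omega^d$, apply the inductive assumption to it. Otherwise infinitely many sections have type at least $\omega^{d-1}$. Apply the inductive assumption to these, and keep infinitely many that yield the same $d-1$ indices.
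\end{proof}

We shall find edges in $X$ by choosing two members of $Y$ entry by entry. At a branching index the entry can be taken \emph{large}, that is, above all numbers chosen so far. Once the two tuples are complete, the last entries of the two vertices can also be taken large, because an infinite subset of a fibre has unbounded last entries.

\subsection{Low edges}
In the rest of this section, adjacent vertices always lie in different fibres. When we name such a pair $(y,x)$, its \emph{first difference} is the least $i$ with $t_i(y)\neq t_i(x)$, and it is understood that $t_i(y)<t_i(x)$.

A pair $(y,x)$ with first difference $i$ is a \emph{low edge} of index $j$ if
\[i+n-1\leq j<N,\qquad t_N(y)<t_i(x)\qquad\text{and}\qquad e(y)\in G_{j+1}(x).\]
Note that a low edge satisfies $e(y)<t_N(x)$.

\begin{lem}\label{low}
The following hold.
\begin{enumerate}
\item[(i)] In the setting of Lemma \ref{branch}, the set $X$ contains a low edge with first difference $i_0$.
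\item[(ii)] Let $k\geq2$ and $g\geq0$. If $k$ vertices are pairwise joined by low edges with first differences larger than $g$, then $g+n(k-1)<N$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose the tuple of $y$ in $Y$. Let $x$ agree with it below $i_0$, take $t_{i_0}(x)$ large, and continue $x$ up to the index $j=i_n-1$. Then choose $y\in X$ with $e(y)$ large. Finally take $t_{i_n}(x)$ large and complete $x$ in $X$.

(ii) List the vertices as $z_1,\dots,z_k$ in increasing order of their last entries. For $p<k$, let $d_p$ and $j_p$ be the first difference and the index of $(z_p,z_k)$. Then $j_1\geq g+n$. For $p<k-1$ we have
\[t_{d_{p+1}}(z_k)>t_N(z_{p+1})>e(z_p)>t_{j_p}(z_k).\]
So $d_{p+1}>j_p$, and hence $j_{p+1}\geq j_p+n$. It follows that $g+n(k-1)\leq j_{k-1}<N$.
\end{proof}

\begin{cor}\label{neg1}
For $n\geq1$ and $m\geq2$ we have $\omega^{\omega+n(m-1)-1}\not\to(\omega^{\omega+n},m)^2$.
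\end{cor}

\begin{proof}
Take the graph of all low edges on $V_N$, where $N=n(m-1)$. Apply Lemmas \ref{branch} and \ref{low}, with $g=0$.
\end{proof}

\subsection{High edges}
Now let $n\geq4$ and $N=3n$. For $1\leq i\leq n$ put $u_i(x)=t_i(x)$ if $i\geq2$, and $u_1(x)=t_n(x)$. A pair $(y,x)$ with first difference $i\leq n$ is a \emph{high edge} of index $j$, where $n<j\leq N$, if
\begin{gather}
u_i(x)\in G_j(y),\qquad t_N(y)\in G_j(x),\label{H1}\\
t_N(x)<e(y)<e(x),\label{H2}
\end{gather}
and one of the following holds.
\begin{enumerate}
\item[(A)] $t_{j-1}(y)<t_i(x)$ and $t_j(y)<t_{j-1}(x)$.
\item[(B)] $i=1$, $\;t_1(x)<t_2(y)$, $\;t_3(y)<t_2(x)<t_4(y)$ and $t_{j-1}(y)<t_3(x)$.
\end{enumerate}
Let $\mathcal H$ be the graph consisting of all high edges and of the low edges with first difference larger than $n$. Every edge $(y,x)$ of $\mathcal H$ satisfies $t_N(y)<t_N(x)$.

\begin{lem}\label{ahead}
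Let $(y,x)$ be a high edge of index $k$, and suppose that $G_j(y)\cap G_{j'}(x)\neq\emptyset$, where $j,j'>n$. Then $j\geq k\geq j'$. If the edge satisfies (A), then $j>j'$.
\end{lem}

\begin{proof}
Let $g$ be a common point and $i$ the first difference. By \eqref{H1},
\[t_j(y)>g>t_n(x)\geq u_i(x)>t_{k-1}(y)\quad\text{and}\quad t_{j'-1}(x)<g<t_N(y)<t_k(x).\]
Hence $j\geq k\geq j'$. Under (A), the gaps $G_k(y)$ and $G_k(x)$ are disjoint.
\end{proof}

\begin{lem}\label{trianglefree}
The graph $\mathcal H$ contains no triangle.
\end{lem}

\begin{proof}
Suppose that it does, and let $i$ be the least index at which the three vertices do not all agree. If $i>n$, then all three edges are low, contrary to Lemma \ref{low}(ii) with $g=n$. So $i\leq n$.

\medskip\noindent\textbf{Case 1:} \emph{the largest value of $t_i$ is taken by two vertices.}
Let $(x,x')$ be the edge joining them and $z$ the third vertex. Then $(z,x)$ and $(z,x')$ are high edges with first difference $i$. Let $j$ and $j'$ be their indices.

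By \eqref{H2} we have $t_N(x')<e(z)<e(x)$, so $(x,x')$ is not low. Thus it is a high edge, say of index $k$ and first difference $i'>i$, and it satisfies (A). Since $t_N(z)\in G_j(x)\cap G_{j'}(x')$, Lemma \ref{ahead} gives $j>j'$.

On the other hand, $u_i(x)\leq u_i(x')$. For $i\geq2$ these numbers are equal, while for $i=1$ we have
\[t_n(x)\leq t_{k-1}(x)<t_{i'}(x')\leq t_n(x').\]
Since $u_i(x)\in G_j(z)$ and $u_i(x')\in G_{j'}(z)$, we get $j\leq j'$, a contradiction.

\medskip\noindent\textbf{Case 2:} \emph{the largest value of $t_i$ is taken by a single vertex $z$.}
Let $(x,x')$ be the edge joining the other two. Then $(x,z)$ and $(x',z)$ are high edges with first difference $i$. Let $j$ and $j'$ be their indices.

By \eqref{H2} we have $t_N(x')<t_N(z)<e(x)$, so $(x,x')$ is a high edge, say of index $k$. We have $t_N(x)<t_N(x')$, and these two numbers lie in $G_j(z)$ and $G_{j'}(z)$ respectively. Hence $j\leq j'$. Moreover, $u_i(z)\in G_j(x)\cap G_{j'}(x')$. By Lemma \ref{ahead}, we get $j=j'=k$, and $(x,x')$ does not satisfy (A). So it satisfies (B), and $i=1$.

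By \eqref{H1}, we have $t_{k-1}(z)<t_N(x)<t_k(x')$. So $(x',z)$ does not satisfy (A), and therefore satisfies (B). Since $k-1\geq n\geq4$, it follows that
\[t_1(z)<t_2(x')<t_4(x)\leq t_{k-1}(x).\]
So $(x,z)$ does not satisfy (A) either. Using (B) for all three edges, we get
\[t_2(z)<t_4(x)\leq t_{k-1}(x)<t_3(x')<t_2(z),\]
a contradiction.
\end{proof}

\begin{cor}\label{neg2}
For $n\geq4$ we have $\omega^{\omega+3n-1}\not\to(\omega^{\omega+n},3)^2$.
\end{cor}

\begin{proof}
By Lemma \ref{trianglefree}, it suffices to find an edge of $\mathcal H$ in every $X\subseteq V_{3n}$ of type $\omega^{\omega+n}$. Let $Y$ and $F=\{i_0<\dots<i_n\}$ be given by Lemma \ref{branch}. If $i_0>n$, we use Lemma \ref{low}(i). So assume that $i_0\leq n$. It is enough to find two tuples in $Y$ satisfying \eqref{H1} and one of (A), (B). We then obtain \eqref{H2} by taking first $e(y)$ and then $e(x)$ large.

In the lists below, $y[p,q]$ means that we choose $t_p(y),\dots,t_q(y)$ with $t_p(y)$ large, and similarly for $x$. In each use, $p$ belongs to $F$.

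Suppose first that $F=\{1,\dots,n,j\}$. The choices
\[y[1,1],\ x[1,1],\ y[2,3],\ x[2,2],\ y[4,j-1],\ x[3,j-1],\ y[j,N],\ x[j,N]\]
give \eqref{H1} and (B).

Otherwise $j=i_{n-1}$ is larger than $n$. Let $i$ be the least element of $F\cap\{2,\dots,n\}$, or $i=1$ if this set is empty. In both cases $i\in F$. Let $l$ be the next element of $F$ after $i$. Then $l\leq i_2<j$, because $n\geq4$. Also, $l>n$ if $i=1$. Choose $i-1$ common entries, and continue with
\[y[i,j-1],\ x[i,l-1],\ y[j,i_n-1],\ x[l,j-1],\ y[i_n,N],\ x[j,N].\]
The number $u_i(x)$ is chosen in the second of these steps, so we obtain \eqref{H1} and (A).
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{triangles}}\label{proofs}

Let $K$ be a positive integer and $N=nK+1$, so that $V_N$ has order type $\omega^{\omega+nK}$. Consider the $K$ windows
\[\big((d-1)n+1,\;dn+1\big),\qquad 1\leq d\leq K.\]
Any of them, taken in increasing order, satisfy the condition $b_p\leq a_{p+1}$ of Lemma \ref{chain}.

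Suppose that $\mathcal G$ is a graph on $V_N$ with no complete subgraph on $m$ vertices and no independent set of type $\omega^{\omega+n}$. By Lemma \ref{indep}, each of these windows has an active prelude. For suitable $K$ we shall derive a contradiction, which proves $\omega^{\omega+nK}\to(\omega^{\omega+n},m)^2$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $K=(2m+1)(m-2)+1$, so that $K\leq2m^2$. Partition $\omega$ into the $2m+1$ classes
\[\{0\},\ \{1\},\ \dots,\ \{2m-1\},\ [2m,\omega).\]
By Fact \ref{class} and the pigeonhole principle, there is a class $\Gamma$ such that $m-1$ of the windows have $\Gamma$-active preludes. Lemma \ref{chain} applies, with family (i) or (ii) of Lemma \ref{words}, and gives a complete subgraph on $m$ vertices. This is the desired contradiction.

Let $f(n,m)$ be the least integer $f\geq0$ with $\omega^{\omega+f}\to(\omega^{\omega+n},m)^2$. We have shown that $f(n,m)\leq2nm^2$, and Corollary \ref{neg1} gives $f(n,m)\geq n(m-1)$. By Fact \ref{power}, we have $r(\omega^{\omega+n},m)=\omega^{\omega+f(n,m)}$.
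\end{proof}

\begin{proof}[Proof of Theorem \ref{triangles}]
Let $m=3$ and $K=3$. Suppose that one of the first two windows has a $\{0,1\}$-active prelude. Then we apply Lemma \ref{chain} to this window and the third one, with family (iii). Otherwise, by Fact \ref{class}, each of the first two windows has a $[2,\omega)$-active prelude, and we apply Lemma \ref{chain} to them with family (iv). In both cases we find a triangle. Hence $f(n,3)\leq3n$ for every $n$. For $n\geq4$, equality follows from Corollary \ref{neg2}. The bound $f(n,3)\geq2n$ is part of Theorem \ref{main}.

Finally, let $n=1$ and $K=2$. If the first window has a $\{0,1\}$-active prelude, then Lemma \ref{chain} with family (iii) gives a triangle. Otherwise Fact \ref{class} shows that the assumption of Lemma \ref{single} holds, and again there is a triangle. Thus $f(1,3)\leq2$, and equality follows from Theorem \ref{main}.
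\end{proof}

\section{Concluding remarks}

We have not determined $f(2,3)$ and $f(3,3)$. Condition (B) uses four coordinates among the first $n$, so the graph $\mathcal H$ is not available in these two cases.

For $m\geq4$, Theorem \ref{main} determines the exponent of $r(\omega^{\omega+n},m)$ only up to its finite part. Theorem \ref{triangles} shows that the lower bound $n(m-1)$ is not exact in general. The factor $m^2$ in the upper bound comes from sorting the counts into $2m+1$ classes, and a larger supply of realizable arrays in Lemma \ref{words} would reduce it. We do not know whether $f(n,m)=O(nm)$.

\begin{thebibliography}{99}

\bibitem{Ch} C. C. Chang, \textit{A partition theorem for the complete graph on $\omega^\omega$}, J. Combin. Theory Ser. A 12 (1972), 396--452.

\bibitem{EM} P. Erd\H{o}s and E. C. Milner, \textit{A theorem in the partition calculus}, Canad. Math. Bull. 15 (1972), 501--505; corrigendum, ibid. 17 (1974), 305.

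\bibitem{GL} F. Galvin and J. A. Larson, \textit{Pinning countable ordinals}, Fund. Math. 82 (1974/75), 357--361.

\bibitem{HL} A. Hajnal and J. A. Larson, \textit{Partition relations}, in: Handbook of Set Theory, Springer, 2010, 129--213.

\bibitem{La} J. A. Larson, \textit{A short proof of a partition theorem for the ordinal $\omega^\omega$}, Ann. Math. Logic 6 (1973), 129--145.

\bibitem{No} E. Nosal, \textit{Partition relations for denumerable ordinals}, J. Combin. Theory Ser. B 27 (1979), 190--197.

\bibitem{Sc} R. Schipperus, \textit{Countable partition ordinals}, Ann. Pure Appl. Logic 161 (2010), 1195--1215.

\bibitem{Sp} E. Specker, \textit{Teilmengen von Mengen mit Relationen}, Comment. Math. Helv. 31 (1957), 302--314.

\end{thebibliography}
\end{document}
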